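\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\ol}{\overline{\lambda}}
\newcommand{\clip}[1]{\langle #1\rangle}
\DeclareMathOperator{\BP}{BP}

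\begin{document}

\title[Macroscopic delays and nonlinear attachment]{Network evolution with macroscopic delays and nonlinear attachment: local limits, condensation and oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study preferential attachment trees in which each new vertex chooses its parent from an outdated snapshot, the delay being a random fraction of the current size. Banerjee, Bhamidi, Dey and Sakanaveeti found the local limit for affine attachment functions and asked about general ones. For every delay distribution, and every nondecreasing attachment function that is subadditive or convex, we prove that the fringe distribution converges almost surely to that of a branching process with memory. We also determine exactly when condensation occurs. This covers all concave functions and all powers $k^\gamma$ with $\gamma\ge0$. We then show that the same statement for general attachment functions is false. For every $\gamma>1$ there are a cutoff $K$ and a delay distribution such that, under the attachment function $\min(k,K)^\gamma$, the degree distribution oscillates forever with probability close to one. In particular, subadditivity cannot be relaxed by any constant factor.
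\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Growing network models derive the large-scale shape of a network from the rule by which newcomers choose their links. In preferential attachment~\cite{BA}, a vertex of degree $k$ is chosen with probability proportional to a weight $f(k)$. When newcomers see the current tree, a continuous-time embedding gives the local limit under a mild condition on $f$~\cite{RTV}.

In a distributed system, a newcomer may know only an earlier state of the network. Banerjee, Bhamidi, Dey and Sakanaveeti~\cite{macro,meso} introduced a model for this situation. If the delay is of smaller order than the size of the network, they showed under mild assumptions that the local limit is unchanged, for a wide class of $f$~\cite{meso}. If the delay is \emph{macroscopic}, meaning proportional to the size, they found a new limit for $f(k)=k+\alpha$ with $\alpha\ge0$~\cite[Theorem 4.1]{macro}. They left other attachment functions, and the kinds of condensation these produce, as an open problem~\cite[Section 6]{macro}. That problem is the subject of this paper.

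\subsection{Network evolution with delay}
The model is specified by a \emph{delay distribution} $\mu$ on $[0,1]$ and an \emph{attachment function} $f:\{1,2,\dots\}\to(0,\infty)$.

\begin{defn}[\cite{macro}]
Let $\cT(1)$ consist of the root, labelled $1$. Write $\deg(v,n)$ for the degree of $v$ in $\cT(n)$, with $\deg(1,1)=1$, and put
\[
Z(n)=\sum_{v\le n}f(\deg(v,n)).
\]
To form $\cT(n+1)$, vertex $n+1$ draws an independent delay $\xi\sim\mu$ and sees the snapshot $\cT(m)$, where $m=m_n(\xi)=\max\{1,\lfloor n(1-\xi)\rfloor\}$. It becomes a child of $v\le m$ with probability $f(\deg(v,m))/Z(m)$.
\end{defn}

Throughout, $f$ is nondecreasing and $p:=\pr(\xi<1)>0$. (If $p=0$ the tree is a star.) We call $f$ \emph{subadditive} if $f(j+k)\le f(j)+f(k)$ for all $j,k\ge1$, and \emph{convex} if its increments are nondecreasing. A function that is concave and nonnegative on $\{0,1,\dots\}$ is nondecreasing and subadditive.

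\subsection{Rationale for the paper and overview of our results}
For affine $f$ the total weight $Z(n)$ is deterministic. For other $f$ it takes part in a feedback loop. A small total weight lets degrees grow quickly, and this raises the total weight, but only after a delay. Without delay a change of time removes the loop. With a macroscopic delay it does not, and the question is whether the loop is stable.

\begin{enumerate}[\upshape a)]
\item \textbf{Local limits.} The loop is stable for every $\mu$ when $f$ is subadditive or convex (Theorem~\ref{thm:main}). The convergence is almost sure, with no moment assumption on the delay and no Malthusian assumption on $f$. This is new even for affine $f$, where~\cite{macro} gives convergence in probability if $p=1$ and in expectation if $p<1$.

\item \textbf{Condensation and tails.} For subadditive $f$, degree mass escapes to infinity if and only if $\mu$ has an atom at $1$. For convex $f$ it can escape without such an atom, and for superlinear convex $f$ almost all vertices are leaves (Theorem~\ref{thm:cond}). Theorem~\ref{thm:tail} identifies the critical moment of the limiting degree.

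\item \textbf{Oscillation.} The loop can be unstable. There are bounded nondecreasing $f$, subadditive up to a factor as close to one as we like, for which the degree distribution does not converge (Theorem~\ref{thm:osc}). So the macroscopic regime has no limit theorem as general as those of~\cite{RTV,meso}.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:lwc} recalls fringe convergence, and Section~\ref{sec:limit} constructs the limit. Section~\ref{sec:results} states the results and discusses related work. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists what remains open.

\section{Local weak convergence and {\tt sin}-trees}\label{sec:lwc}

We use the framework of Aldous~\cite{Aldous}. Let $\mathbb T$ be the countable set of finite rooted unordered trees. The \emph{fringe} of a vertex is the subtree formed by it and its descendants. For $\bt_0,\dots,\bt_k\in\mathbb T$, let $\fP_n^k(\bt_0,\dots,\bt_k)$ be the fraction of vertices of $\cT(n)$ whose $i$th ancestor has fringe $\bt_i$ for each $0\le i\le k$. Let $N_k(n)$ be the number of vertices of degree $k$.

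Let $Q(\bs,\bt)$ count the children of the root of $\bs$ that have fringe $\bt$. A sequence $(\bt_i)_{i\ge0}$ with $Q(\bt_i,\bt_{i-1})\ge1$ describes a tree with a single infinite path, called a {\tt sin}-tree. A probability measure $\varpi$ on $\mathbb T$ with $\varpi Q=\varpi$ defines a random {\tt sin}-tree through the consistent marginals
\begin{equation}\label{eq:sin}
\varpi(\bt_k)\prod_{i=1}^kQ(\bt_i,\bt_{i-1}).
\end{equation}
The trees converge to $\varpi$ \emph{in the fringe sense} if $\fP^0_n\to\varpi$. They converge \emph{in the extended fringe sense} if $\fP_n^k$ converges to the law \eqref{eq:sin} for every $k$. The second notion implies local weak convergence. The next fact goes back to~\cite{Aldous}.

\begin{lem}\label{lem:ext}
Suppose that $\fP_n^0\to\varpi$ and that the root has mean number of children one under $\varpi$. Then $\varpi Q=\varpi$, and the convergence holds in the extended fringe sense.
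\end{lem}
\begin{proof}
We have $\fP_n^0Q\le\fP_n^0$, so $\varpi Q\le\varpi$ by Fatou's lemma. Both measures have mass one, so they are equal. Finally, $\fP_n^k$ is given by \eqref{eq:sin} with $\fP_n^0$ in place of $\varpi$.
\end{proof}

\section{Limit objects for macroscopic delays}\label{sec:limit}

\subsection{Intuition behind the limit}
As in~\cite{macro}, put $\eta=-\log(1-\xi)$. Let $F$ be the law of $\eta$ restricted to $[0,\infty)$; it has mass $p$. On the time scale $\log n$, the age of a uniform vertex is close to $T\sim\exp(1)$, and a snapshot taken $u$ time units ago is smaller by the factor $e^{-u}$. If $Z(n)\approx\gl n$, then a vertex that had degree $k$ in that snapshot should receive children from it at rate $e^uf(k)F(du)/\gl$. The constant $\gl$ must equal the average weight that results.

\subsection{A branching process with memory}
Fix $\gl\in(0,\infty)$. Let $X_\gl(t)$ start at $1$ and jump by one at rate
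\begin{equation}\label{eq:rate}
I(t)=\frac1\gl\int_{[0,t]}e^u f\big(X_\gl(t-u)\big)\,F(du),
\end{equation}
with left limits understood in the integrand. This prescribes the hazard rate of each jump given the earlier ones. If the jumps accumulate, set $X_\gl=\infty$ from then on, and put $f(\infty)=\sup f$. Set $X_\infty\equiv1$.

\begin{defn}
Let $\BP_\gl$ be the branching process in which each individual has children at the jump times of an independent copy of $X_\gl$. With $T\sim\exp(1)$ independent, put
\[
\varpi_\gl(\bt)=\pr(\BP_\gl(T)\simeq\bt),\qquad D_\gl=X_\gl(T),\qquad \Phi(\gl)=\E f(D_\gl).
\]
\end{defn}

For $f(k)=k+\alpha$ and $\gl=2+\alpha$, this is the process of~\cite[Section 3.2]{macro}. Since $p>0$, $D_\gl$ is unbounded whenever $\gl<\infty$. Write $\cL(\theta)=\int e^{(1-\theta)u}F(du)$, so that $\cL(1)=p$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\upshape a)]
\item Suppose that a counting process $Y$ starts at $1$ and jumps at a rate at least \eqref{eq:rate} evaluated along $Y$. Then one can construct $X_\gl\le Y$. In particular $X_\gl$ is stochastically nonincreasing in $\gl$ and nondecreasing in $f$.
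\item For $L\ge1$,
\begin{equation}\label{eq:low}
\E[D_\gl\wedge(L+1)]-1\le\frac p\gl\,\E[f(D_\gl);D_\gl\le L].
\end{equation}
If $X_\gl$ does not explode and $X=X_\gl(T_\theta)$, with $T_\theta\sim\exp(\theta)$ independent, then
\begin{equation}\label{eq:high}
\E(X-L)_+\ge\frac{\cL(\theta)}{\gl\theta}\,\E[f(X);X\ge L],
\end{equation}
with equality for $L=1$. In particular, if either side is finite,
\begin{equation}\label{eq:mean}
\E D_\gl=1+p\,\Phi(\gl)/\gl.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For a), keep each jump of $Y$ with probability equal to the rate \eqref{eq:rate} of the thinned process divided by the rate of $Y$. This ratio is at most one, because $f$ is nondecreasing.

For b), the expected number of jumps before $T_\theta$ from a level in a set $B$ is
\[
\E\int_0^\infty e^{-\theta t}\ind\{X_\gl(t)\in B\}I(t)\,dt.
\]
Insert \eqref{eq:rate} and use Fubini's theorem. For \eqref{eq:low}, note that $X_\gl(t)\le L$ implies $X_\gl(t-u)\le L$. For \eqref{eq:high}, note that $X_\gl(t-u)\ge L$ implies $X_\gl(t)\ge L$. If either side of \eqref{eq:mean} is finite, then there is no explosion, by \eqref{eq:low}.
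\end{proof}

\subsection{The limiting average weight}
Suppose that $\kappa:=\lim_k f(k)/k\in[0,\infty]$ exists. This holds for convex $f$. It also holds for subadditive $f$, where $\kappa=\inf_kf(k)/k$ by Fekete's lemma. For $\gl>p\kappa$ define the nonincreasing functions
\[
R(\gl)=\frac{1-p}{1-p\kappa/\gl},\qquad \Psi(\gl)=\Phi(\gl)+\kappa R(\gl).
\]
The term $\kappa R(\gl)$ will account for the weight of the root. Put
\begin{equation}\label{eq:lstar}
\gl^*=\inf\{\gl>p\kappa:\Psi(\gl)\le\gl\},
\end{equation}
with $\gl^*=\infty$ if $\kappa=\infty$. We write $\varpi=\varpi_{\gl^*}$ and $D=D_{\gl^*}$.

\section{Main results}\label{sec:results}

\subsection{Formal statement of results}

\begin{thm}[Local limit]\label{thm:main}
Let $f$ be nondecreasing and either subadditive or convex, and let $\mu$ be any delay distribution with $p>0$. Then $\varpi$ is a probability measure on $\mathbb T$, and the following hold almost surely.
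\begin{enumerate}[\upshape a)]
\item $Z(n)/n\to\gl^*$, and $\fP_n^0\to\varpi$ in total variation. In particular $N_k(n)/n\to\pr(D=k)$ for all $k$.
\item The degree mass that escapes to infinity is
\[
r:=\lim_{L\to\infty}\lim_{n\to\infty}\frac1n\sum_{v\le n}(\deg(v,n)-L)_+=2-\E D\in[0,1].
\]
\item If $r=0$, the trees converge in the extended fringe sense to the {\tt sin}-tree with fringe distribution $\varpi$. If $r>0$, they have no locally finite local weak limit.
\end{enumerate}
\end{thm}

We say that \emph{condensation} occurs when $r>0$.

\begin{thm}[Condensation]\label{thm:cond}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}[\upshape a)]
\item If $\kappa=\infty$, then $r=1$ and $N_1(n)/n\to1$ almost surely.
\item If $\kappa<\infty$ and $p<1$, then $r=R(\gl^*)>0$. Almost surely $\deg(1,n)/n\to r$ and $\max_{v\ge2}\deg(v,n)/n\to0$.
\item If $\kappa<\infty$ and $p=1$, then $r>0$ if and only if $\kappa>0$ and $\E D_\kappa<2$. In that case $\gl^*=\kappa$. This never happens for subadditive $f$. For every $\mu$ with $p=1$, it happens for some convex $f$ with $\kappa=1$.
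\end{enumerate}
\end{thm}

\begin{rem}
For $f(k)=k+\alpha$ with $\alpha>-1$ we have $\gl^*=2+\alpha$ and $r=(1-p)(2+\alpha)/(2+\alpha-p)$. So Theorem~\ref{thm:main} contains~\cite[Theorem 4.1]{macro}. For $f(k)=k^\gamma$ we get $r=1-p$ if $0\le\gamma<1$, and $r=1$ if $\gamma>1$.
\end{rem}

\begin{thm}[Critical moment]\label{thm:tail}
In the setting of Theorem~\ref{thm:main}, let $\kappa<\infty$ and put
\[
\theta_*=\inf\{\theta>0:\ \cL(\theta)<\infty\text{ and }\kappa\cL(\theta)<\gl^*\theta\}.
\]
Then $\sup\{q:\E D^q<\infty\}=1/\theta_*$.
\end{thm}

For example, let $\eta\sim\exp(\beta)$ with $\beta<1$. Then every concave $f$ with $f(k)=o(k)$ has critical moment $1/(1-\beta)$, so the heavy tail comes from the delay alone. For affine $f$, Theorem~\ref{thm:tail} is less precise than the two-sided tail bounds of~\cite{macro}, but it needs none of their assumptions.

The last result shows that the hypothesis on $f$ in Theorem~\ref{thm:main} cannot be dropped.

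\begin{thm}[Oscillation]\label{thm:osc}
Fix $\gamma>1$ and $\eps_0>0$. There is $\beta=\beta(\gamma)>0$ such that for every sufficiently large integer $c$ one can choose an integer $K$ with the following property. Let $f(k)=\min(k,K)^\gamma$, and let $\mu$ be any distribution on $[1-\frac1c,1-\frac1{2c}]$. Then:
\begin{enumerate}[\upshape a)]
\item With probability at least $1-\eps_0$,
\[
\limsup_n Z(n)/n\ge c^\beta\liminf_n Z(n)/n,
\]
and the empirical degree distribution does not converge.
\item For some $k$, $N_k(n)/n$ does not converge in probability, even to a random limit. Hence neither does $\fP_n^0$.
\item For some $k$, $\E N_k(n)/n$ does not converge to $\pr(D=k)$. Hence $\E\fP_n^0$ does not converge to $\varpi$.
\end{enumerate}
\end{thm}

\begin{rem}[Sharpness]
Theorem~\ref{thm:main} applies to $\min(k,K)^\gamma$ whenever $0\le\gamma\le1$ or $K=\infty$. So $\gamma=1$ is the exact threshold for this family to converge for all $K$ and $\mu$. The counterexamples satisfy
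\[
f(j+k)\le2^{\gamma-1}\big(f(j)+f(k)\big),
\]
and $2^{\gamma-1}$ can be arbitrarily close to one. They are bounded and nondecreasing, so they satisfy the assumptions on $f$ in both~\cite{RTV} and~\cite{meso}. The delay may have a smooth density, so the oscillation is not a lattice effect.
\end{rem}

\subsection{Related work}
The model, the logarithmic time scale and the affine limit process are due to~\cite{macro}. Step~2 in the proof of Proposition~\ref{prop:comp} is a version of the density computation in that paper. Local limits for a related class of recursive trees with uniform attachment appear in~\cite{ABDMS}, and for an affine model with cumulative weights in~\cite{BHHR}. In these three papers the normalization is deterministic. Without delay, general $f$ is treated in~\cite{RTV} and superlinear powers in~\cite{OS}. Iyer~\cite{Iyer} studies condensation and degenerate degree distributions when a Malthusian condition fails.

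Some ingredients are borrowed from other areas. Lemma~\ref{lem:cluster} uses a cluster construction in the spirit of Hawkes and Oakes~\cite{HO}, and its conclusion resembles the susceptibility inequality of Aizenman and Newman~\cite{AN}. Bounding upper and lower limits in terms of each other is a standard device for delay equations. Square-wave oscillations under long delayed negative feedback are also classical there~\cite{MPN}. The proofs below do not rely on results from these papers.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:comp} and~\ref{sec:hubs} bound the degree counts in terms of
\[
\ul=\liminf_n Z(n)/n\ge f(1),\qquad \ol=\limsup_n Z(n)/n.
\]
Sections~\ref{sec:sub} and~\ref{sec:convex} show that $\ul=\ol=\gl^*$, and Section~\ref{sec:finish} deduces Theorems~\ref{thm:main} and~\ref{thm:cond}. Section~\ref{sec:tail} proves Theorem~\ref{thm:tail}. Sections~\ref{sec:period} and~\ref{sec:front} prove Theorem~\ref{thm:osc}.

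An expression such as $\E\phi(D_{\ul})$ means the deterministic function $\gl\mapsto\E\phi(D_\gl)$ evaluated at $\ul$. Let $\cF_j=\sigma(\cT(1),\dots,\cT(j))$, and let $\pi_j$ be the law of $m_j(\xi)$. Given $\cF_j$, the event $\{j+1\to w\}$ that $j+1$ attaches to $w$ has probability
\[
q_w(j)=\sum_{m\ge w}\pi_j(m)\frac{f(\deg(w,m))}{Z(m)}.
\]

\subsection{Comparison with the branching process}\label{sec:comp}

\begin{prop}\label{prop:comp}
Let $f$ be nondecreasing.
\begin{enumerate}[\upshape a)]
\item Almost surely, for every nondecreasing and eventually constant $\phi$,
\[
\E\phi(D_{\ol})\le\liminf_n\frac1n\sum_{v\le n}\phi(\deg(v,n))\le\limsup_n\frac1n\sum_{v\le n}\phi(\deg(v,n))\le\E\phi(D_{\ul}).
\]
\item Fix $\gl\in(0,\infty]$. Almost surely on $\{Z(n)/n\to\gl\}$, we have $\fP_n^0(\bt)\to\varpi_\gl(\bt)$ for all $\bt\in\mathbb T$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\gl<\infty$, $\eps\in(0,1)$, an integer $L\ge2$ and a large horizon $n$.

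\smallskip\noindent\textbf{Step 1: a reference chain.}
For $\eps n\le v\le j\le n$ we keep a \emph{record} $H_v(j)$, which is a labelled subtree of $\cT(j)$. In \emph{tree mode} it is the fringe of $v$. In \emph{star mode} it consists of $v$ and its children. In both modes the record is frozen once it has $L$ vertices. Call $w$ \emph{active} if attaching the next vertex to $w$ would change the record. The record determines the past degrees of an active vertex, so it determines
\[
\bar q_w(j)=\sum_{m\ge w}\pi_j(m)\frac{f(\deg(w,m))}{\gl m}\le\frac{f(L)}{\gl\eps n}.
\]
The \emph{reference chain} is the Markov chain on records in which $j+1$ attaches to an active $w$ with probability $\bar q_w(j)$, and otherwise nothing changes.

In tree mode, fix $\bt$, take $L=|\bt|+1$, and let $\cE$ be the event that the record is isomorphic to $\bt$. In star mode, let $\cE$ be the event that the record has $L$ vertices, that is, that $v$ has degree at least $L$. Let $U_j(H)$ be the probability that the reference chain, started from $H$ at time $j$, is in $\cE$ at time $n$.

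\smallskip\noindent\textbf{Step 2: its limit.}
Let $v=\lceil nx_0\rceil$ with $\eps<x_0<1$. Consider an unfrozen final record with labels $\lceil nx_i\rceil$, where $x_0<x_1<\dots<x_k<1$, in which vertex $l$ has parent $\iota(l)<l$. Put $d_i(z)=1+\#\{l:\iota(l)=i,\ x_l<z\}$ and
\[
\rho_i(x)=\frac1\gl\,\E\Big[\frac{f(d_i(x(1-\xi)))}{x(1-\xi)};\ x(1-\xi)>x_i\Big].
\]
By bounded convergence, $n$ times the probability that $\lceil nx\rceil$ attaches to an active vertex $i$ tends to $\rho_i(x)$. The only exceptions are those $x$ for which some $1-x_l/x$ with $x_l<x$ is an atom of $\mu$. Hence $n^k$ times the probability of the record is bounded, and for almost every $(x_1,\dots,x_k)$ it tends to
\begin{equation}\label{eq:density}
\prod_{l=1}^k\rho_{\iota(l)}(x_l)\,\exp\Big(-\int_{x_0}^1\sum_i\rho_i(x)\,dx\Big).
\end{equation}
In star mode the sum has only the term $i=0$. Under $t=\log(x/x_i)$, the measure $\rho_i(x)\,dx$ becomes $I(t)\,dt$. So \eqref{eq:density} is the density of the same history for $\BP_\gl$ run for time $\log(1/x_0)$.

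Either $\cE$ or its complement is a finite union of such genealogies. Dominated convergence, first in $(x_1,\dots,x_k)$ and then in $x_0$, now gives
\begin{equation}\label{eq:U}
\limsup_n\Big|\frac1n\sum_{\eps n\le v\le n}U_v(\{v\})-P_\gl\Big|\le\eps,
\end{equation}
where $P_\gl=\varpi_\gl(\bt)$ in tree mode and $P_\gl=\pr(D_\gl\ge L)$ in star mode. Formula \eqref{eq:density} also shows that $\pr(D_\gl\ge L)$ is continuous in $\gl$. Continuity at $\gl=\infty$ follows from $\pr(D_\gl\ge2)\le f(1)/\gl$, which is a case of \eqref{eq:low}.

\smallskip\noindent\textbf{Step 3: a martingale.}
For $w$ active in $H=H_v(j)$, let $H^w$ be $H$ with $j+1$ attached to $w$, and set
\[
\Delta_{v,w}(j)=U_{j+1}(H^w)-U_{j+1}(H)\in[-1,1].
\]
Then $U_j(H)=U_{j+1}(H)+\sum_w\bar q_w(j)\Delta_{v,w}(j)$. Telescoping along the true process gives
\[
\#\{v\in[\eps n,n]:H_v(n)\in\cE\}=\sum_vU_v(\{v\})+M_n+A_n,
\]
where
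\[
M_n=\sum_{j<n}\sum_{v,w}\big(\ind\{j+1\to w\}-q_w(j)\big)\Delta_{v,w}(j),\qquad
A_n=\sum_{j<n}\sum_{v,w}\big(q_w(j)-\bar q_w(j)\big)\Delta_{v,w}(j).
\]
Each $w$ is active in at most $L$ records. So $M_n$ is a sum of at most $n$ martingale differences, each bounded by $2L$. By Azuma's inequality and the Borel--Cantelli lemma, $M_n/n\to0$ almost surely. Next,
\[
q_w(j)-\bar q_w(j)=\sum_{m\ge w}\pi_j(m)\frac{f(\deg(w,m))}{Z(m)}\Big(1-\frac{Z(m)}{\gl m}\Big).
\]
Therefore $|A_n|\le nL\max_{\eps n\le m\le n}|1-Z(m)/(\gl m)|$. Together with \eqref{eq:U} and $\eps\downarrow0$, this proves b) for finite $\gl$.

In star mode $\Delta_{v,w}(j)\ge0$. Indeed, $f$ is nondecreasing, so two reference chains driven by the same uniform variables keep their degrees ordered. Thus $A_n\le0$ for large $n$ if $\gl<\ul$, and $A_n\ge0$ for large $n$ if $\gl>\ol$. Apply this to all rational $\gl$ and $\eps$, and use continuity in $\gl$. This proves a) for $\phi=\ind_{[L,\infty)}$, and hence for all $\phi$. Finally, b) for $\gl=\infty$ follows from a).
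\end{proof}

\subsection{Vertices of large degree}\label{sec:hubs}
Put
\[
\underline h=\liminf_n\frac{\deg(1,n)}n,\qquad
\overline h=\lim_{L\to\infty}\limsup_n\frac1n\sum_{v\le n}(\deg(v,n)-L)_+ .
\]

\begin{lem}\label{lem:hubs}
Let $f$ be nondecreasing with $f(k)/k\to\kappa<\infty$. Almost surely on $\{\ul>p\kappa\}$, we have $\underline h\ge R(\ol)$, $\overline h\le R(\ul)$, and
\begin{equation}\label{eq:cycle}
\Psi(\ol)\le\ul,\qquad\ol\le\Psi(\ul).
\end{equation}
\end{lem}
\begin{proof}
The degrees sum to at most $2n$, so $\ol<\infty$. Both $\deg(1,n)$ and $\sum_v(\deg(v,n)-L)_+$ grow by indicator increments. By Azuma's inequality, each differs from its compensator by $o(n)$ almost surely.

Given $\cF_n$ and the next delay $\xi$, the root is chosen with probability $f(\deg(1,m))/Z(m)$, where $m=m_n(\xi)$. This equals $1$ if $\xi=1$. For fixed $\xi<1$, its lower limit is at least $\kappa\underline h/\ol$. Fatou's lemma gives $\underline h\ge1-p+p\kappa\underline h/\ol$, which is $\underline h\ge R(\ol)$.

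Next let
\[
w_J=\limsup_n\frac1n\sum_vf(\deg(v,n))\ind\{\deg(v,n)>J\}.
\]
For each fixed $L$ we have $f(k)/(k-L)\to\kappa$, so $\lim_Jw_J\le\kappa\overline h$. The sum $\sum_v(\deg(v,n)-L)_+$ grows when the chosen parent has current degree at least $L$. There are at most $2n/L$ such vertices. Split them according to whether their degree in the snapshot exceeds $J$. For fixed $\xi<1$, the conditional probability of choosing one of them then has upper limit at most
\[
\min\Big\{1,\ \frac{w_J}{\ul}+\frac{2f(J)}{L(1-\xi)\ul}\Big\}.
\]
Integrate over $\xi$, let $L\to\infty$, and then let $J\to\infty$. We obtain $\overline h\le1-p+p\kappa\overline h/\ul$, which is $\overline h\le R(\ul)$.

Finally, Proposition~\ref{prop:comp}a) with $\phi(k)=f(k\wedge J)$ gives
\[
\ul\ge\E f(D_{\ol}\wedge J)+\kappa\underline h,\qquad \ol\le\Phi(\ul)+w_J.
\]
Let $J\to\infty$ to get \eqref{eq:cycle}.
\end{proof}

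\subsection{Subadditive attachment functions}\label{sec:sub}
Linear functions are convex and are covered in Section~\ref{sec:convex}. So assume here that $f$ is subadditive and that $f(k)<kf(1)$ for some $k$. The key estimate is that an extra child adds no more future weight than a fresh vertex would carry.

\begin{lem}\label{lem:cluster}
Let $0<a<b<\infty$ and $\delta=p(1/a-1/b)$. If $\delta\Phi(b)<1$, then
\[
\Phi(a)<\frac{\Phi(b)}{1-\delta\Phi(b)}.
\]
\end{lem}
\begin{proof}
Build a family of clusters, starting with one cluster at time $0$. A cluster $i$ founded at time $s_i$ has size $Y_i(t)$ for $t\ge s_i$, where $Y_i(s_i+\cdot)$ is an independent copy of $X_b$. Given $Y_i$, it founds new clusters according to a Poisson process with rate
\[
\Big(\frac1a-\frac1b\Big)\int_{[0,t-s_i]}e^uf(Y_i(t-u))\,F(du).
\]
The expected sum of $e^{-s_i}$ over the first generation is $\delta\Phi(b)$. Summing over generations gives $\E\sum_ie^{-s_i}=(1-\delta\Phi(b))^{-1}$. In particular only finitely many clusters are founded in finite time. Since $T$ is memoryless,
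\begin{equation}\label{eq:clusters}
\E\sum_{i:\,s_i\le T}f(Y_i(T))=\frac{\Phi(b)}{1-\delta\Phi(b)}.
\end{equation}
The total size $Y$ of all clusters jumps by one at rate
\[
\frac1a\int_{[0,t]}e^u\sum_{i:\,s_i\le t-u}f(Y_i(t-u))\,F(du)\ \ge\ \frac1a\int_{[0,t]}e^uf(Y(t-u))\,F(du),
\]
by subadditivity. Lemma~\ref{lem:basic}a) lets us take $X_a\le Y$. Then
\[
f(D_a)\le f(Y(T))\le\sum_{i:\,s_i\le T}f(Y_i(T)).
\]
With positive probability there are exactly $k$ clusters at time $T$, all of size one. On that event the last inequality is strict. Now use \eqref{eq:clusters}.
\end{proof}

\noindent\textbf{Proof that $\ul=\ol=\gl^*$.}
Write $a=\ul$ and $b=\ol$. Since $\kappa k\le f(k)\le f(1)k$, we have $2\kappa\le a\le b<\infty$. Also $a>0$, so $a>p\kappa$ and \eqref{eq:cycle} holds.

Suppose that $a<b$, and put $\delta=p(1/a-1/b)$. From $\Phi(b)\le\Psi(b)\le a$ we get
\[
1-\delta\Phi(b)\ge a/b>0.
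\]
By \eqref{eq:mean}, $\Phi(b)\ge\kappa\E D_b=\kappa(1+p\Phi(b)/b)$. Thus $\Phi(b)\ge\kappa/(1-p\kappa/b)$, and
\[
R(b)=R(a)\Big(1-\frac{\delta\kappa}{1-p\kappa/b}\Big)\ge R(a)(1-\delta\Phi(b)).
\]
Combining this with Lemma~\ref{lem:cluster} and \eqref{eq:cycle} gives
\[
a=b\cdot\frac ab\le\Psi(a)(1-\delta\Phi(b))<\Psi(b)\le a,
\]
a contradiction. So $a=b$, and \eqref{eq:cycle} gives $\Psi(a)=a$. Since $\Psi$ is nonincreasing, $a=\gl^*$.\qed

\subsection{Convex attachment functions}\label{sec:convex}
Here we use the identity $\sum_v\deg(v,n)=2n-2$. Subtracting a suitable linear function from $f$ leaves a nonincreasing function, and this reverses the sign of the feedback. Let $\kappa_L=f(L+1)-f(L)$, so that $0\le\kappa_L\uparrow\kappa$. When $\gl>p\kappa$ and $\Phi(\gl)<\infty$, \eqref{eq:mean} gives
\begin{equation}\label{eq:alg}
\Phi(\gl)+\kappa(2-\E D_\gl)-\gl=(1-p\kappa/\gl)(\Psi(\gl)-\gl).
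\end{equation}

\noindent\textbf{Proof that $\ul\ge\gl^*$.}
We may assume that $a=\ul$ is finite. By convexity, $f(k)\ge\kappa_Lk+\phi_L(k)$, where $\phi_L(k)=f(k\wedge L)-\kappa_L\cdot(k\wedge L)$ is nonincreasing. Proposition~\ref{prop:comp}a), applied to $-\phi_L$, yields
\begin{equation}\label{eq:conv}
a\ge\E f(D_a\wedge L)+\kappa_L\big(2-\E[D_a\wedge L]\big)\qquad\text{for all }L\ge1.
\end{equation}
Suppose that $\E D_a>2$. Choose $L$ with $\E[D_a\wedge L]\le2<\E[D_a\wedge(L+1)]$. Then \eqref{eq:conv} and \eqref{eq:low} give
\[
a\ge\E f(D_a\wedge L)\ge\frac ap\big(\E[D_a\wedge(L+1)]-1\big)>a,
\]
which is impossible. Hence $\E D_a\le2$, and $\Phi(a)<\infty$ by \eqref{eq:mean}.

Apply \eqref{eq:high} with $\theta=1$, using $f(k)\ge\kappa_L(k-L)_+$ and $0<\E(D_a-L)_+<\infty$. This gives $a\ge p\kappa_L$ for all $L$, so $a\ge p\kappa$. In particular $\ul=\infty=\gl^*$ when $\kappa=\infty$.

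For $\kappa<\infty$, let $L\to\infty$ in \eqref{eq:conv} to get
\[
a\ge\Phi(a)+\kappa(2-\E D_a).
\]
If $a>p\kappa$, then \eqref{eq:alg} gives $\Psi(a)\le a$, so $a\ge\gl^*$. If $a=p\kappa$, the right side equals $\kappa$ by \eqref{eq:mean}, and this forces $p=1$. Then for all $\gl>a$ we have $\Psi(\gl)=\Phi(\gl)\le\Phi(a)=a(\E D_a-1)\le a$. So $\gl^*=a$.\qed

\smallskip\noindent\textbf{Proof that $\ol\le\gl^*$.}
We may assume that $\kappa<\infty$, so that $b=\ol$ is finite. Suppose that $b>\gl^*$. Then $\Psi(b)<b$. The function $\phi(k)=f(k)-\kappa k$ is nonincreasing, so Proposition~\ref{prop:comp}a) gives $b\le2\kappa+\E\phi(D_b\wedge L)$. Letting $L\to\infty$, we get $b\le\Phi(b)+\kappa(2-\E D_b)$. By \eqref{eq:alg} this means $\Psi(b)\ge b$, a contradiction.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cond}}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
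We have shown that $Z(n)/n\to\gl^*$ almost surely. By Proposition~\ref{prop:comp}a),
\[
\frac1n\sum_v(\deg(v,n)-L)_+\longrightarrow2-\E[D\wedge L].
\]
This proves b), including the bound $\E D\le2$.

The mean reproduction measure $\nu$ of $\BP_{\gl^*}$ satisfies $\int e^{-t}\nu(dt)=\E D-1\le1$. So $\int e^{-2t}\nu(dt)<1$, and the population is finite at all times. Hence $\varpi$ is a probability measure on $\mathbb T$. Part a) follows from Proposition~\ref{prop:comp}b) and Scheff\'e's lemma.

If $r=0$, part c) is Lemma~\ref{lem:ext}. If $r>0$, then for every $L$ at least $(r-o(1))n$ vertices have a parent of degree greater than $L$. So the neighborhoods of a uniform vertex are not tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
If $\kappa=\infty$, then $D=1$, which gives a). Now let $\kappa<\infty$. Since $f(k)-\kappa k=o(k)$ and the degrees sum to $2n-2$, convergence of the degree distribution gives
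\[
\gl^*=2\kappa+\E[f(D)-\kappa D]=\Phi(\gl^*)+\kappa r.
\]
By \eqref{eq:mean}, $1-r=p\Phi(\gl^*)/\gl^*$. Together these give
\begin{equation}\label{eq:r}
r\,(1-p\kappa/\gl^*)=1-p.
\end{equation}

If $p<1$, then \eqref{eq:r} forces $\gl^*>p\kappa$ and $r=R(\gl^*)$. Lemma~\ref{lem:hubs} gives $\underline h\ge r$, while $\overline h=r$ by Theorem~\ref{thm:main}b). So the root carries all of the escaping mass, which proves b).

Let $p=1$. If $r>0$, then \eqref{eq:r} gives $\gl^*=\kappa$, so $\kappa>0$ and $\E D_\kappa<2$. This is impossible for subadditive $f$, where $\gl^*\ge2\kappa$ and $\gl^*>0$. Conversely, if $\kappa>0$ and $\E D_\kappa<2$, then $\Phi(\kappa)<\kappa$ by \eqref{eq:mean}. Hence $\gl^*=\kappa$ and $r>0$.

For the example, take $\gl=1$ and
\[
f_j(k)=\tfrac14+\sum_{i=1}^j2^{-i}(k-L_i)_+,\qquad L_1<L_2<\cdots.
\]
Let $e_j$ be the value of $\E D_1$ under $f_j$, so that $e_0=5/4$. Each $f_j$ has slope less than one, so $e_j<\infty$ by \eqref{eq:low}. The processes for $f_j$ and $f_{j-1}$ can be coupled to agree until they exceed $L_j$. By Lemma~\ref{lem:basic}a) and dominated convergence, $e_j\to e_{j-1}$ as $L_j\to\infty$. Choose the $L_j$ one after another so that $e_j\le e_{j-1}+2^{-j-1}$. Then $f=\lim_jf_j$ is convex and has $\kappa=1$. It agrees with $f_j$ up to $L_{j+1}$, so $\E[D_1\wedge L_{j+1}]\le7/4$ for all $j$. Thus $\E D_1\le7/4$.
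\end{proof}

\subsection{Tail exponents: proof of Theorem~\ref{thm:tail}}\label{sec:tail}
Write $\gl=\gl^*$, and recall that $\E D<\infty$.

Suppose that $\E D^q<\infty$ for some $q\ge1$. Since $X_\gl$ is nondecreasing, $e^{-t}(\E X_\gl(t))^q\le\E D^q$. So $X_\gl(T_\theta)$ has finite mean for every $\theta>1/q$. Letting $L\to\infty$ in \eqref{eq:high} shows that $\cL(\theta)<\infty$ and $\kappa\cL(\theta)\le\gl\theta$. Hence $\theta_*\le1/q$.

Conversely, let $\theta>\theta_*$ and $q\ge1$. Choose $\kappa'>\kappa$ with $\rho:=\kappa'\cL(\theta)/(\gl\theta)<1$, and note that $f(k)\le\kappa'k+C$. Put $Y=X_\gl\wedge N$ and $B=\sup_te^{-\theta t}\|Y(t)\|_q<\infty$. By Minkowski's inequality, the compensator of $Y$ at time $t$ has $L^q$ norm at most $(\rho B+C)e^{\theta t}$. The martingale part has quadratic variation $Y(t)-1$. By the Burkholder--Davis--Gundy inequality, its $L^q$ norm is at most $C\|Y(t)\|_q^{1/2}$. Thus $B\le C+\rho B+C\sqrt B$, with constants that do not depend on $N$. It follows that $\E X_\gl(t)^q\le Ce^{q\theta t}$, and so $\E D^q<\infty$ if $q\theta<1$.\qed

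\subsection{Oscillation: one delay period}\label{sec:period}
The mechanism is as follows. When the average weight is low, leaves in the snapshot collect many children, so the average weight is high one delay later. When it is high, they collect few. For $\gamma>1$ the response overshoots.

Fix $\gamma>1$. Set $W=4+2/(\gamma-1)$ and $\sigma=(\gamma+1)W$. For a large integer $c$, put
\[
A=c^{1/\sigma},\qquad d=A^{2W},\qquad \Lambda=A^{(\gamma-1)W},\qquad K=\lceil A^{1/\gamma}d\rceil .
\]
Then
\[
c=d\Lambda,\qquad d^\gamma=c\Lambda,\qquad A^2\le\min(d,\Lambda),\qquad Ad^\gamma\le K^\gamma\le2^\gamma Ad^\gamma,\qquad K<c.
\]
Take $f$ and $\mu$ as in Theorem~\ref{thm:osc}. Constants $C$ depend only on $\gamma$, and all estimates are uniform in $\mu$. For real $x\ge1$ define
\[
\ell(x)=\frac{Z(\lfloor x\rfloor)}{\Lambda x},\qquad
G(x)=\max\big\{A^{-1},\min\{\ell(x)^{-\gamma},A\}\big\},\qquad
S(x)=\sup_{1\le z\le x}\frac zx\,G(z).
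\]
The function $x\ell(x)$ is nondecreasing. Since $G(1)=A$, we have $S(x)\ge\max(A/x,1/A)$.

We use a theorem of Dubhashi and Ranjan~\cite{DR}. If balls are placed in bins independently, with arbitrary and possibly different distributions, then the occupancy numbers are negatively associated. In particular, two nondecreasing functions of the counts in two different bins have nonpositive covariance, and so do two nonincreasing functions.

\begin{lem}\label{lem:period}
With probability tending to one as $c\to\infty$, the following hold for all $x\ge1$:
\begin{enumerate}[\upshape i)]
\item $\ell(cx)\le C(\log c)^{\gamma+1}S(x)$;
\item $\ell(cx)\ge G(x)/C$ whenever $G(x)>1/A$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\le z\le2x$ we have $\ell(z)\ge\ell(x)/2$, and hence $G(z)\le2^\gamma G(x)$ and $S(2x)\le2^\gamma S(z)$. So it suffices to take $x$ a power of two, and to prove i) together with
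\begin{equation}\label{eq:iiprime}
\ell(cx)\ge\min\{\ell(x)^{-\gamma},A\}/C\qquad\text{whenever }\ell(x)\le2A^{1/\gamma}.
\end{equation}
Put $n=cx$, so that $\ell(n)=Z(n)/(xd^\gamma)$.

\smallskip\noindent\textbf{Step 1: balls and bins.}
All vertices up to $n$ see snapshots of size at most $x$. Therefore every $v>x$ is a leaf of $\cT(n)$. Also, given $\cF_x$, the vertices $x+1,\dots,n$ choose their parents independently.

Let $V=\{v:\max(1,x/A^2)<v\le x\}$. Since $A^2\le c$, the vertices of $V$ are leaves of $\cT(x)$ and have weight one in every snapshot used. So for $v\in V$, given $\cF_x$, the number $\deg(v,n)-1$ is an occupancy number with mean
\[
b_v=\sum_{m=v}^x\frac1{Z(m)}\sum_{j<n}\pi_j(m).
\]
For fixed $\xi$ and $m\ge2$, the number of $j$ with $m_j(\xi)=m$ lies between $c$ and $2c$. All such $j$ are less than $n$ if $m+1\le x/2$. Thus
\begin{equation}\label{eq:bv}
c\sum_{m=v}^{x/2-1}\frac1{Z(m)}\le b_v\le2c\sum_{m=v}^x\frac1{Z(m)}=2d\sum_{m=v}^x\frac1{m\ell(m)}.
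\end{equation}

\smallskip\noindent\textbf{Step 2: upper bound.}
Write $S=S(x)$. Since $d^\gamma S\ge c\Lambda/A\ge c$, the vertices outside $V$ have total weight at most
\[
n+K^\gamma(1+x/A^2)\le Cxd^\gamma S.
\]
Let $v\in V$. If $xS/v<A$, then $G(m)\le xS/v<A$ for $v\le m\le x$, and so $\ell(m)^{-\gamma}\le xS/v$. In this case \eqref{eq:bv} gives $b_v\le Cd(\log c)(xS/v)^{1/\gamma}$. If instead $xS/v\ge A$, then $K^\gamma\le Cd^\gamma xS/v$. A sum of independent Bernoulli variables with mean $b$ has $\gamma$th moment at most $C(1+b^\gamma)$. So in both cases
\[
\E[f(\deg(v,n))\mid\cF_x]\le C+C(d\log c)^\gamma xS/v.
\]
Hence $Y=\sum_{v\in V}f(\deg(v,n))$ has conditional mean at most $B:=Cxd^\gamma S(\log c)^{\gamma+1}$. By negative association, its conditional variance is at most $K^\gamma B$. Chebyshev's inequality gives
\[
\pr(Y>2B\mid\cF_x)\le\frac{K^\gamma}B\le\frac{C\min(1,A^2/x)}{(\log c)^{\gamma+1}}.
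\]
The sum over all powers of two is $O((\log c)^{-\gamma})$. This proves i).

\smallskip\noindent\textbf{Step 3: lower bound.}
The tree $\cT(c)$ is a star, so the root has weight $K^\gamma$ from time $c$ on. This gives \eqref{eq:iiprime} for $x\le8$.

Let $x\ge16$ and $\ell(x)\le2A^{1/\gamma}$. The $x/8$ vertices in $(x/8,x/4]$ lie in $V$. By \eqref{eq:bv}, they satisfy
\[
b_v\ge\frac{cx}{4Z(x)}=\frac d{4\ell(x)}\ge\frac A8.
\]
Call such a vertex \emph{poor} if it has fewer than $b_v/2$ children at time $n$. By Chebyshev's inequality, this has conditional probability at most $32/A$. By negative association, the number of poor vertices has conditional mean and variance at most $4x/A$. It therefore exceeds $x/16$ with probability at most $C/(Ax)$, and these bounds sum to $O(1/A)$ over the powers of two. Otherwise
\[
Z(n)\ge\frac x{16}\min\Big\{\frac d{8\ell(x)},K\Big\}^\gamma,
\]
which gives \eqref{eq:iiprime}.
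\end{proof}

We now pass to logarithmic coordinates. Write $\clip z=\max\{-1,\min\{z,1\}\}$. For $s\ge0$ put
\[
y(s)=\log_A\ell(A^s),\qquad g(s)=\clip{-\gamma y(s)}=\log_AG(A^s).
\]
For functions with values in $[-1,1]$ define
\[
\cM g(s)=\sup_{s'\le s}\{g(s')-(s-s')\},\qquad \cB g(s)=\clip{-\gamma\,\cM g(s)},
\]
where $s'$ ranges over the domain of $g$. Only $s'\in[s-2,s]$ matters in the supremum. Note that $\cM g(s)=\log_AS(A^s)$.

Fix a small $\eps>0$, take $c$ large, and work on the event of Lemma~\ref{lem:period}. Part i) gives $y(s+\sigma)\le\cM g(s)+\eps/\gamma$. Since $y(s)+s$ is nondecreasing, part ii) gives $y(s+\sigma)\ge\cM g(s)-\eps/\gamma$ whenever $\cM g(s)>-1$. If $\cM g(s)=-1$, the upper bound alone gives $g(s+\sigma)=1=\cB g(s)$. Hence
\begin{equation}\label{eq:rec}
|g(s+\sigma)-\cB g(s)|\le\eps\qquad\text{for all }s\ge0.
\end{equation}
For $x\le c$ the tree is a star, and $Z(\lfloor x\rfloor)$ is within a constant factor of $\min(x,K)^\gamma$. Thus, uniformly on $[0,\sigma]$,
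\[
y(s)=\min\{(\gamma-1)(s-W),\ \sigma+1-s\}+o(1).
\]
The second entry is at least one, so for large $c$,
\begin{equation}\label{eq:init}
\big|g(s)-\clip{\gamma(\gamma-1)(W-s)}\big|\le\eps\qquad\text{for }0\le s\le\sigma.
\end{equation}

\subsection{Oscillation: proof of Theorem~\ref{thm:osc}}\label{sec:front}
The next lemma is deterministic. Say that $g$ has a \emph{$(\nu,\delta)$-front at $t\ge W$} if
\[
|g(s)-\clip{\nu(t-s)}|\le\delta\qquad\text{for }s\in[t-W,\,t-W+\sigma].
\]
Define $\delta_0>0$ by $\delta_0\big(1+\frac2{\gamma^2-1}\big)=1-\frac1\gamma$. Fronts steepen until their slope is $\gamma^2$, and from then on errors do not accumulate.

\begin{lem}\label{lem:front}
Suppose that $g:[0,\infty)\to[-1,1]$ satisfies \eqref{eq:rec} and has a $(\nu,\delta)$-front at $t$, where $\nu\ge\gamma(\gamma-1)$ and $\eps\le\delta\le\delta_0$. Then $g$ has a $(\nu',\delta')$-front at some $t'\in[t+2\sigma,t+2\sigma+2]$, where
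\[
\nu'=\gamma^2\min(\nu,1),\qquad \delta'=\gamma^2\delta+(\gamma+1)\eps.
\]
If $\nu=\gamma^2$, one can take $\delta'=(\gamma+1)\eps$.
\end{lem}

\begin{proof}
Translate so that $t=0$. Let $\phi(s)=\clip{-\nu s}$ and $J=[-W,\sigma-W+2]$. By the choice of $W$, we have $\phi=1$ on $(-\infty,-W+2]$ and $\phi=-1$ on $[\sigma-W,\infty)$. On $[-W,-W+2]$ we have $g\ge1-\delta\ge1/\gamma$, so $\cB g=-1$ there. By \eqref{eq:rec}, the bound $|g-\phi|\le\delta$ therefore extends to all of $J$.

\smallskip\noindent\textbf{Step 1: the first period.}
To the left of $J$ we have $g\le1=\phi$. Hence $|\cM g-\cM\phi|\le\delta$ on $J$. A direct computation gives $\cM\phi(s)=\clip{\min(\nu,1)(\tau-s)}$, where $\tau=(1-1/\nu)_+$. Put
\[
\psi(s)=\clip{\gamma\min(\nu,1)(s-\tau)}.
\]
Then $|\cB g-\psi|\le\gamma\delta$ on $J$.

If $\nu=\gamma^2$, we claim that $\cB g=\psi$ exactly on $J$, after a change of $\tau$ within $[0,2]$. Let $s_0=-1/\gamma^2$ and $\rho=2\delta/(\gamma^2-1)$, and redefine
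\[
\tau=\sup_{s\le s_0+\rho}\{g(s)+s\}\in[1+s_0-\delta,\ 1+s_0+\rho]\subset[0,2].
\]
For $s\in J$ with $s\ge s_0+\rho$,
\[
g(s)+s\le\max\{1+s_0-(\gamma^2-1)(s-s_0)+\delta,\ s-1+\delta\}\le\max\{\tau,\ s-1+\delta\}.
\]
For these $s$ it follows that $\tau-s\le\cM g(s)\le\max\{\tau-s,-1+\delta\}$. Since $-1+\delta\le-1/\gamma$, this gives $\cB g(s)=\clip{\gamma(s-\tau)}$. For $s\in J$ with $s\le s_0+\rho$, both $\cM g(s)$ and $\tau-s$ are at least $1-\delta-\rho\ge1/\gamma$. So $\cB g(s)=-1=\psi(s)$. This proves the claim.

By \eqref{eq:rec},
\begin{equation}\label{eq:half}
|g(s+\sigma)-\psi(s)|\le\delta_1\qquad\text{for }s\in J,
\end{equation}
where $\delta_1=\gamma\delta+\eps$ in general, and $\delta_1=\eps$ if $\nu=\gamma^2$.

\smallskip\noindent\textbf{Step 2: the second period.}
The function $\psi$ is nondecreasing, so $\cM\psi=\psi$ and $\cB\psi(s)=\clip{\nu'(\tau-s)}$. By \eqref{eq:half} and \eqref{eq:rec},
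\[
\big|g(s+2\sigma)-\clip{\nu'(\tau-s)}\big|\le\gamma\delta_1+\eps
\]
for $s\in J$ with $s\ge-W+2$. For $s\in[-W,-W+2]$, we have $s+\sigma\in J$ and $\psi(s+\sigma)=1=\clip{\nu'(\tau-s)}$. So there the same bound follows directly from \eqref{eq:half}. Finally, $J$ contains $[\tau-W,\tau-W+\sigma]$, which gives the front at $t'=2\sigma+\tau$.
\end{proof}

\noindent\textbf{Completing the proof of Theorem~\ref{thm:osc}.}
By \eqref{eq:init}, $g$ has a $(\gamma(\gamma-1),\eps)$-front at $W$. The iteration $\nu\mapsto\gamma^2\min(\nu,1)$ reaches $\gamma^2$ after a number of steps that depends only on $\gamma$. Choose $\eps=\eps(\gamma)$ so small that the error stays below $\delta_0$ during these steps and $(\gamma+1)\eps\le\delta_0$. Lemma~\ref{lem:front} can then be applied indefinitely. It produces fronts at times $t_1<t_2<\cdots$ with gaps at most $2\sigma+2$.

For $s\in[t_i-W,t_i-W+1]$ we have $g(s)\ge1/\gamma$, and hence $g(s+\sigma)\le-1+\eps\le-1/\gamma$. With $x=A^s$, this means
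\begin{equation}\label{eq:swing}
\ell(x)\le A^{-1/\gamma^2}\qquad\text{and}\qquad\ell(cx)\ge A^{1/\gamma^2}.
\end{equation}
So on the event of Lemma~\ref{lem:period}, \eqref{eq:swing} holds for a set of $s$ of lower density at least $1/(2\sigma+2)$. Also,
\begin{equation}\label{eq:ZN}
\frac{Z(n)}n=K^\gamma-\sum_{k<K}(K^\gamma-k^\gamma)\frac{N_k(n)}n .
\end{equation}
This proves a), with $\beta=2/(\gamma^2\sigma)$.

Take $c$ so large that the event has probability at least $1/2$. By Fatou's lemma, there are arbitrarily large deterministic $x$ for which \eqref{eq:swing} has probability at least $1/(5\sigma+5)$. If every $N_k(n)/n$ converged in probability, then by \eqref{eq:ZN} so would $Z(n)/n$, to a limit in $[1,K^\gamma]$. We would then have $\ell(cx)/\ell(x)\to1$ in probability, which contradicts \eqref{eq:swing}. This proves b).

The same observation gives
\[
\limsup_n\E Z(n)/n\ge\frac{\Lambda A^{1/\gamma^2}}{5\sigma+5}.
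\]
We compare this with $\Phi(\gl^*)$. Here $\eta\in[\log c,\log2c]$, so $X_\gl(t)=1$ for $t<\log c$. For $\log c\le t<2\log c$, the variable $X_\gl(t)-1$ is Poisson with mean at most $2c(t-\log c)/\gl$. Therefore
\[
\Phi(\Lambda)\le C+Cc^{-1}(c/\Lambda)^\gamma+K^\gamma c^{-2}\le C\Lambda .
\]
For this $f$, the function $\Psi=\Phi$ is continuous and nonincreasing. It follows that $\Phi(\gl^*)=\gl^*\le C\Lambda$. So for large $c$, $\E Z(n)/n$ does not converge to $\E f(D)$. By \eqref{eq:ZN}, this proves c).\qed

\section{Conclusion}\label{sec:conc}

Under macroscopic delays, subadditive and convex attachment functions always have a fringe limit, while general nondecreasing ones need not. The following questions are not settled here.

\begin{enumerate}[\upshape a)]
\item \textbf{A full classification.} We do not characterize all pairs $(f,\mu)$ that converge. For nondecreasing $f$ with $f(k)=o(k)$, Lemma~\ref{lem:hubs} and Proposition~\ref{prop:comp} give a sufficient condition: there is no pair $a<b$ with $\Phi(b)\le a$ and $b\le\Phi(a)$. Functions that are not monotone are outside our method.

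\item \textbf{The oscillating regime.} Theorem~\ref{thm:osc}a) holds with probability close to one, and we have not shown that the probability equals one. We also do not know whether the tree becomes asymptotically periodic in $\log n$, or whether $\E\fP_n^0$ can converge to a law other than $\varpi$.

\item \textbf{Global functionals.} Apart from Theorem~\ref{thm:cond}b), we have not studied the root degree or the maximal degree. In particular, we do not know whether the escaping mass in Theorem~\ref{thm:cond}c) sits on finitely many vertices.
\end{enumerate}

\end{document}
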